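\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Non-spatial smashing frames]{Non-spatial frames of smashing ideals\\ in stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\GG}{\mathbb G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SW}{\mathbb S\mathrm W}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
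\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{construction}[equation]{Construction}
\newtheorem{terminology}[equation]{Terminology}
\newtheorem{remark}[equation]{Remark}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{question}[equation]{Question}


\begin{document}

\begin{abstract}
Barthel and Heard recently constructed commutative rings whose derived categories have a non-spatial frame of smashing ideals. We show that spatiality also fails within stable homotopy theory. It fails for genuine $G$-spectra, at every positive chromatic height, whenever the profinite group $G$ surjects onto $\Z_p^{\N}$; this includes the absolute Galois groups of $\mathbb C(t)$ and $\F_p((t))$. It fails for modules over a free commutative ring spectrum which is connective and of finite type. We deduce this from the disproof of the telescope conjecture, by means of a characterization of descendable algebras in terms of split extensions and Zariski covers. The same construction gives a non-zero smashing ideal which is invisible to all geometrically pure-injective objects. Finally, spatiality fails for sheaves of spectra on the Hilbert cube.
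\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parindent}{0cm}
\setlength{\parskip}{0.8ex}

\section{Introduction}

Smashing localizations entered mathematics through stable homotopy theory, and their classification remains one of the basic problems of tensor triangular (tt) geometry. By a theorem of Balmer, Krause and Stevenson \cite{BKS20}, the smashing ideals of a rigidly-compactly generated tt-category $\T$ form a frame $\Sm(\T)$. Balchin and Stevenson \cite{BS21} proposed to classify them by the open subsets of the space of points of this frame. This is possible exactly when the frame is \emph{spatial}, and in that case we call $\T$ spatial.

G\'omez, Medina-B\'arcenas, Stevenson, Villarreal and Zald\'ivar \cite{GMSVZ26} introduced geometric purity as a way of reducing spatiality to the tt-stalks of $\T$. Barthel and Heard \cite{BH26} then showed that spatiality can fail. They embed the frame of idempotent ideals of a commutative ring $A$ into $\Sm(\mathbf D(A))$. Generalizing an example of Hebestreit and Scholze \cite{HS24}, they construct rings with many nil idempotent ideals for which this subframe has only one point.

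These examples leave room for the hope that the categories in which smashing localizations first arose are better behaved. Aoki \cite{Aok24} asks in general which categories are spatial, and we consider the following part of his question.

\begin{question}\label{question}
Are the categories of stable homotopy theory spatial? What about equivariant spectra, modules over connective commutative ring spectra of finite type, or sheaves of spectra on a compact space?
\end{question}

We show that the answer is negative in each of the three cases listed. We do not settle the case of the category $\Sp$ of spectra itself, which remains open.

\subsection*{Main results}

Fix a prime $p$. For a profinite group $G$, let $\Sp_G$ be the category of genuine $G$-spectra. It is rigidly-compactly generated. Its tt-geometry was studied by Balchin, Barnes and Barthel \cite{BBB24}, who proved that its rationalization always satisfies the telescope conjecture; in particular, the rationalization is spatial. Our first result, proved as Theorem~\ref{thm-equivariant}, shows that positive heights behave differently.

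\begin{theorem}\label{intro-equivariant}
Let $G$ be a profinite group which admits a continuous surjection onto $\Z_p^{\N}$. Then $\Sp_G$ is not spatial. More precisely, its $K(n)$-local part $\Sp_G\otimes\Sp_{K(n)}$ is not spatial for any $n\geq1$.
\end{theorem}

The second result involves no group and no large ring. In particular, the method of \cite{BH26}, which starts from idempotent ideals in $\pi_0$, does not apply to it. It appears below as Theorem~\ref{thm-free}.

\begin{theorem}\label{intro-free}
There is a simply connected pointed CW-complex $X$ of finite type such that the category of modules over the free commutative ring spectrum
\[
A=\Sym(\Sigma^\infty X)
\]
is not spatial. More precisely, $\Mod_A\otimes\,\Sp_{T(n)}$ is not spatial for any prime and any $n\geq2$.
\end{theorem}

Here $A$ is connective, $\pi_0A=\Z$, and every $\pi_iA$ is finitely generated. The smashing ideal responsible for the failure comes from the sphere. It is the kernel of cyclotomic completion, which is non-zero by the disproof of the telescope conjecture due to Burklund, Hahn, Levy and Schlank \cite{BHLS23}. We find a finite localization of $\Mod_A$ in which this ideal survives but vanishes on every tt-stalk. It follows that the geometrically pure-injective objects of \cite{GMSVZ26} do not determine smashing ideals, even over the sphere; see Corollary~\ref{cor-gpure}.

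The tool behind Theorem~\ref{intro-free} is a general statement about descent. Let $D$ be a commutative algebra and let $\iota\colon I\to\one$ be the fibre of its unit. Following \cite{Mat16,BhS17}, we call $D$ \emph{descendable of index at most $d$} if $\iota^{\otimes d}$ is null. Algebras with split unit and finite Zariski covers are the two simplest examples. They turn out to account for all others, with the exact index; see Theorem~\ref{thm-descendable}.

\begin{theorem}\label{intro-descendable}
A commutative algebra $D$ is descendable of index at most $d$ if and only if there is a commutative algebra $H$ with split unit, together with a cover of $H$ by $d$ principal Zariski opens, on each of which the unit of $D$ splits.
\end{theorem}

Lastly, we consider sheaves. Aoki \cite{Aok24} proved that, for a field $k$, the smashing ideals of $\Shv(X;\mathbf D(k))$ correspond to the open subsets of $X$. With coefficients in spectra we obtain the following, which is Theorem~\ref{thm-cube}. The categories in this statement are not compactly generated.

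\begin{theorem}\label{intro-cube}
There is a compact metrizable space $X$ such that $\Shv(X;\Sp)$ has a non-zero smashing ideal all of whose stalks vanish. The category of sheaves of spectra on the Hilbert cube is not spatial.
\end{theorem}

Several ingredients come from earlier work. Non-finite smashing ideals defined by a system of $p$-power roots go back to Keller \cite{Kel94} and are the basis of almost ring theory \cite{GR03}; we control them using the Tor-independence of perfect rings \cite{BhS17}. The idempotent attached to a $\Z_p$-tower in Section~\ref{sec-cube} is modelled on hypercompletion \cite{CM21} and cyclotomic completion \cite{BCSY24}. Its detection by $K$-theory is related to Wieland's example \cite[Warning 7.2.2.31]{Lur09}, as discussed in \cite{Aok24}. Our contribution is to produce such ideals which contain no points.

\section{Preliminaries}

This section fixes our language for idempotents and gives the criterion for non-spatiality that we use later.

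\subsection{The frame of smashing ideals}

\begin{terminology}
A \emph{presentable tt-category} is a presentably symmetric monoidal stable $\infty$-category. Functors between them are symmetric monoidal and preserve colimits. Limits, colimits and tensor products of presentable tt-categories are formed in $\mathrm{CAlg}(\mathrm{Pr}^{\mathrm L})$. Commutative algebra means $\mathbb E_\infty$-algebra.
\end{terminology}

\begin{recollection}\label{rec-frame}
Let $\T$ be a presentable tt-category. A \emph{left idempotent} is a map $e\to\one$ whose cofibre $f$ satisfies $e\otimes f\simeq0$. The \emph{right idempotent} $f$ is then an idempotent commutative algebra. The left idempotents form a frame $\Sm(\T)$, in which $e\leq e'$ if and only if $e\otimes f'\simeq0$. Finite meets are tensor products of left idempotents. The right idempotent of a join is the tensor product of the right idempotents, an infinite tensor product being the filtered colimit of the finite ones. The functor $\Sm$ preserves limits. See \cite{Aok23}. If $\T$ is rigidly-compactly generated, then $\Sm(\T)$ is the frame of smashing ideals \cite{BF11,BKS20}.

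A \emph{point} of a frame $L$ is a frame map $\xi\colon L\to\{0<1\}$. The frame is \emph{spatial} if, whenever $a\not\leq b$, some point satisfies $\xi(a)=1$ and $\xi(b)=0$. Intervals in a spatial frame are spatial.
\end{recollection}

\begin{recollection}\label{rec-finite}
The localizing ideal generated by a dualizable object is of the form $e\otimes\T$ for a left idempotent $e$, and the formation of $e$ commutes with base change; see \cite[Section 3]{MNN17}. For the cofibre of an element $w\in\pi_0\one$, the right idempotent is $\one[w^{-1}]$.
\end{recollection}

\subsection{Locally closed pieces}

\begin{recollection}\label{rec-pieces}
Let $e\to\one\to f$ be as above. Then $e\otimes\T$ and $f\otimes\T$ are presentable tt-categories with units $e$ and $f$. We call them an \emph{open piece} and a \emph{closed piece} of $\T$. Their frames are the intervals $[0,e]$ and $[e,1]$ of $\Sm(\T)$. A \emph{locally closed piece} is obtained by finitely many such steps. Thus every locally closed piece of a spatial category is spatial.

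Pieces are stable under base change. A functor out of $f\otimes\T$ is the same as a functor out of $\T$ which kills $e$. Hence a filtered colimit of compatible closed pieces is a closed piece of the colimit.
\end{recollection}

\begin{example}\label{ex-chromatic}
The categories $\Sp_{K(n)}$ and $\Sp_{T(n)}$ are equivalent to the monochromatic categories, which are open pieces of $L_n\Sp$ and $L_n^f\Sp$; see \cite{HSt99,Bou01}. So $\T\otimes\Sp_{K(n)}$ and $\T\otimes\Sp_{T(n)}$ are locally closed pieces of $\T$.
\end{example}

\subsection{A criterion}

\begin{lemma}\label{lem-criterion}
Let $I_1,I_2,\dots$ be finite sets. Let $e$ and $e_{k,i}$, for $k\geq1$ and $i\in I_k$, be left idempotents in $\T$, and let $f_{k,i}$ be the right idempotent of $e_{k,i}$. Put
\[
h_k=\cofib\Big(\bigotimes_{i\in I_k}e_{k,i}\to\one\Big),\qquad h=\bigotimes_{k\geq1}h_k .
\]
Suppose that
\begin{enumerate}
\item[(a)] $e\otimes\bigotimes_kf_{k,i(k)}\simeq0$ for every choice of elements $i(k)\in I_k$, and
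\item[(b)] $e\otimes h\not\simeq0$.
\end{enumerate}
Then no subframe of $\Sm(\T)$ containing $e$ and all $e_{k,i}$ is spatial.
\end{lemma}

\begin{proof}
The element $u=\bigvee_k\bigwedge_{i\in I_k}e_{k,i}$ has right idempotent $h$, so (b) says that $e\not\leq u$. Let $\xi$ be a point of the subframe with $\xi(u)=0$. As $I_k$ is finite, there is $i(k)\in I_k$ with $\xi(e_{k,i(k)})=0$. By (a) we have $e\leq\bigvee_ke_{k,i(k)}$, and therefore $\xi(e)=0$.
\end{proof}

\section{Descendability and geometric purity}

Let $D$ be a commutative algebra in a presentable tt-category $\T$, with unit $\eta\colon\one\to D$, and let $\iota\colon I\to\one$ be the fibre of $\eta$. In this section we adjoin Zariski-local splittings of $\eta$ in a generic way. We show that this does not lose information, provided we use enough open sets.

\begin{construction}\label{con-H}
Let $\Sym(D)$ be the free commutative algebra on the underlying object of $D$. Let $w\in\pi_0\Sym(D)$ be the composite of $\eta$ with the canonical map $D\to\Sym(D)$. Multiplication by $w$ factors as a composite of module maps
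\begin{equation}\label{eq-w}
\Sym(D)\xrightarrow{\eta\otimes1}D\otimes\Sym(D)\longrightarrow\Sym(D).
\end{equation}
Let $\Gamma$ be the fibre of $\Sym(D)\to\Sym(D)[w^{-1}]$. For $d\geq1$, set
\[
H_d(D)=\cofib\big(\Gamma^{\otimes d}\to\Sym(D)^{\otimes d}\big).
\]
Write $w_1,\dots,w_d$ for the copies of $w$ in $\Sym(D)^{\otimes d}$. Then $H_d(D)$ is the idempotent $\Sym(D)^{\otimes d}$-algebra of functions on the union of the loci where the $w_i$ are invertible. In particular, the Koszul object $H_d(D)/(w_1,\dots,w_d)$ is zero.
\end{construction}

\begin{lemma}\label{lem-split}
Let $V$ be an object such that $V\otimes\iota^{\otimes d}$ is null. Then the map $V\to V\otimes H_d(D)$ induced by the unit has a retraction.
\end{lemma}

\begin{proof}
Let $\varepsilon\colon\Sym(D)\to\one$ be the algebra map which is zero on $D$. Write $D[t]=D\otimes\Sph[\N]$ and $D[t^{\pm1}]=D\otimes\Sph[\Z]$. The inclusion of $D$ as the summand of degree one in $D[t]$ extends to an algebra map $\varphi\colon\Sym(D)\to D[t]$ with $\varphi(w)=t$.

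Let $c\colon D[t^{\pm1}]\to D$ be the projection onto the summand of degree zero. Its restriction to $D[t]$ is an algebra map. Thus $c\varphi$ and $\eta\varepsilon$ are algebra maps which vanish on $D$, and so they agree. It follows that $\eta\varepsilon$ factors as
\[
\Sym(D)\to\Sym(D)[w^{-1}]\to D[t^{\pm1}]\xrightarrow{c}D .
\]
Hence the composite $\Gamma\to\Sym(D)\xrightarrow{\varepsilon}\one$ factors through $\iota$, and its $d$-th tensor power becomes null after tensoring with $V$. Therefore $V\otimes\varepsilon^{\otimes d}$ extends to a map $V\otimes H_d(D)\to V$. This is the required retraction.
\end{proof}

\begin{theorem}\label{thm-descendable}
The following are equivalent for $d\geq1$.
\begin{enumerate}
\item[(a)] The map $\iota^{\otimes d}$ is null.
\item[(b)] There are a commutative algebra $H$ whose unit has a retraction in $\T$, and elements $w_1,\dots,w_d\in\pi_0H$ with $H/(w_1,\dots,w_d)\simeq0$, such that each map $H[w_i^{-1}]\to D\otimes H[w_i^{-1}]$ is a split monomorphism of $H[w_i^{-1}]$-modules.
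\end{enumerate}
\end{theorem}

\begin{proof}
Given (a), take $H=H_d(D)$, and apply Lemma~\ref{lem-split} with $V=\one$ together with the factorization \eqref{eq-w}.

Assume (b). The \v Cech complex of $w_1,\dots,w_d$ gives $H$ a filtration with $d$ layers. Each layer $Y$ is a finite sum of modules over the algebras $H[w_i^{-1}]$, so $\iota\otimes Y$ is null. Now let $Y'\to Y\to Y''$ be any fibre sequence in which $\iota^{\otimes a}\otimes Y'$ and $\iota^{\otimes b}\otimes Y''$ are null. Then $\iota^{\otimes b}\otimes Y$ factors through $Y'$, so $\iota^{\otimes(a+b)}\otimes Y$ is null. By induction $\iota^{\otimes d}\otimes H$ is null, and $\iota^{\otimes d}$ is a retract of this map.
\end{proof}

\begin{remark}
Suppose that $\T$ is rigidly-compactly generated. In the situation of (b), some $w_i$ is invertible in each tt-stalk of $\Mod_H(\T)$. So the unit of any descendable algebra becomes a geometrically pure monomorphism, in the sense of \cite{GMSVZ26}, after a faithful base change.
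\end{remark}

\section{Free commutative ring spectra}

We now apply the previous section to the higher cyclotomic extensions of the sphere.

\begin{construction}\label{con-X}
Choose a sequence $P_1,P_2,\dots$ of finite spectra in which every equivalence class occurs infinitely often. For each $j$, choose a multiple $m_j$ of $j!$ so large that $\Sigma^{m_j}P_j$ is the suspension spectrum of a finite pointed complex $X_j$ with no cells in dimensions $\leq j$ other than the base point. Let $X=\bigvee_jX_j$ and $A=\Sym(\Sigma^\infty X)$.
\end{construction}

\begin{theorem}\label{thm-free}
For every prime $p$ and every $n\geq2$, the category $\Mod_A\otimes\,\Sp_{T(n)}$ is not spatial. Hence $\Mod_A$ is not spatial.
\end{theorem}

Fix $p$ and $n\geq2$. Until the end of the proof, all constructions take place in $\Sp_{T(n)}$, and we keep the names $A$ and $\Sigma^\infty X$ for the localizations of these objects.

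\begin{recollection}\label{rec-compact}
Let $V$ be the localization of a finite $p$-local spectrum of type $n$. It is a dualizable compact generator of $\Sp_{T(n)}$, so $V\otimes-$ is conservative. Every compact object is a retract of the localization of a finite spectrum $P$ of type at least $n$. By the periodicity theorem, there is $N>0$ such that $\Sigma^NP$ and $P$ become equivalent in $\Sp_{T(n)}$. See \cite{Bou01}.
\end{recollection}

\begin{recollection}\label{rec-cyclotomic}
Carmeli, Schlank and Yanovski \cite{CSY21} construct a tower $D_1\to D_2\to\cdots$ of faithful finite Galois extensions $D_k=\Sph_{T(n)}[\omega^{(n)}_{p^k}]$ of the unit of $\Sp_{T(n)}$. In particular, $D_k$ is dualizable and $D_k\otimes-$ is conservative. Localization of $\Sp_{T(n)}$ at $D_\infty=\colim_kD_k$ is called cyclotomic completion, and it is smashing \cite[Proposition 6.19]{BCSY24}. Its left idempotent $e_{\mathrm{cyc}}$ satisfies $e_{\mathrm{cyc}}\otimes D_\infty\simeq0$. For $n\geq2$, there are $T(n)$-local spectra which are not cyclotomically complete \cite[Section 1.1]{BHLS23}. That is, $e_{\mathrm{cyc}}\not\simeq0$.
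\end{recollection}

\begin{lemma}\label{lem-dk}
Let $\iota_k\colon J_k\to\one$ be the fibre of the unit of $D_k$. There is $d_k\geq1$ such that $V\otimes\iota_k^{\otimes d_k}$ is null.
\end{lemma}

\begin{proof}
The map $\iota_k\otimes D_k$ is null, and hence so is $\iota_k^\vee\otimes D_k$. So the colimit of
\[
\one\to J_k^\vee\to(J_k^\vee)^{\otimes2}\to\cdots
\]
is killed by $D_k$ and is therefore zero. Since $V$ is compact, $V\to V\otimes(J_k^\vee)^{\otimes d}$ is null for some $d$. This map is adjoint to $V\otimes\iota_k^{\otimes d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
Let $I_k=\{1,\dots,d_k\}$ and $C_k=D_k\otimes V\otimes V^\vee$. The object $C_k$ is compact. By Recollection~\ref{rec-compact}, it is a retract of $\Sigma^{m_j}P_j$ for infinitely many $j$. We may therefore fix maps
\[
\bigoplus_{k\geq1}\bigoplus_{i\in I_k}C_k\xrightarrow{\ s\ }\Sigma^\infty X\xrightarrow{\ r\ }\bigoplus_{k\geq1}\bigoplus_{i\in I_k}C_k
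\]
with $rs\simeq\mathrm{id}$. The component $(k,i)$ of $s$ gives a map $C_k\to A$, and by duality a map $D_k\otimes V\to V\otimes A$. Extend the latter $A$-linearly, and let $w_{k,i}$ be the composite
\[
V\otimes A\longrightarrow D_k\otimes V\otimes A\longrightarrow V\otimes A,
\]
where the first map is induced by the unit of $D_k$. Let $e_{k,i}$ be the left idempotent associated with the dualizable $A$-module $\cofib(w_{k,i})$, and let $e=e_{\mathrm{cyc}}\otimes A$. We check the hypotheses of Lemma~\ref{lem-criterion}.

(a) Choose elements $i(k)$ and let $F=\bigotimes_kf_{k,i(k)}$. The map $w_{k,i(k)}$ becomes invertible over $F$, so $V\otimes F\to D_k\otimes V\otimes F$ is a split monomorphism for every $k$. Put $Y=V\otimes F\otimes e_{\mathrm{cyc}}$. Then every map $Y\to D_k\otimes Y$ is a split monomorphism, while $\colim_kD_k\otimes Y\simeq0$. Thus every map from a compact object to $Y$ is null. So $Y\simeq0$, and hence $F\otimes e_{\mathrm{cyc}}\simeq0$.

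(b) Compose $r$ with the maps $C_k\to D_k$ induced by the evaluation $V\otimes V^\vee\to\one$. This gives a map of commutative algebras
\[
A\longrightarrow A'=\bigotimes_{k\geq1}\Sym(D_k)^{\otimes d_k}.
\]
After base change to $A'$, the map $w_{k,i}$ becomes the identity of $V$ tensored with multiplication by the $i$-th copy of the element $w\in\pi_0\Sym(D_k)$. Since $V$ generates $\Sp_{T(n)}$, Recollection~\ref{rec-finite} shows that $f_{k,i}$ becomes the localization of $A'$ at this element. Consequently,
\[
(e\otimes_Ah)\otimes_AA'\simeq e_{\mathrm{cyc}}\otimes\bigotimes_{k\geq1}H_{d_k}(D_k).
\]
By Lemmas~\ref{lem-split} and~\ref{lem-dk} and induction on $m$, the map
\[
V\otimes e_{\mathrm{cyc}}\longrightarrow V\otimes e_{\mathrm{cyc}}\otimes\bigotimes_{k\leq m}H_{d_k}(D_k)
\]
is a split monomorphism for every $m$. Its source is non-zero, so it receives a non-zero map from a compact object. That map remains non-zero in the colimit over $m$. Hence $e\otimes_Ah\not\simeq0$.

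Thus $\Mod_A\otimes\,\Sp_{T(n)}$ is not spatial. The last assertion follows from Example~\ref{ex-chromatic}.
\end{proof}

The idempotents $e_{k,i}$ come from compact objects. This has the following consequence for geometric purity.

\begin{corollary}\label{cor-gpure}
There are a finite localization $\T$ of $\Mod_A\otimes\,L_n^f\Sp$ and a non-zero smashing ideal $\mathcal S$ of $\T$ which vanishes on every tt-stalk of $\T$. The proper definable tt-ideal $\mathcal S^\perp$ contains every geometrically pure-injective object of $\T$.
\end{corollary}

\begin{proof}
The category $\T_0=\Mod_A\otimes\,L_n^f\Sp$ is rigidly-compactly generated, and $\Mod_A\otimes\,\Sp_{T(n)}$ is its open piece generated by the compact object $V\otimes A$. We may thus regard $e$ as a left idempotent of $\T_0$, and the objects $K_{k,i}=\cofib(w_{k,i})$ as compact objects of $\T_0$. Let $\T$ be the finite localization away from the objects $\bigotimes_{i\in I_k}K_{k,i}$ for $k\geq1$, and let $\mathcal S$ be generated by the image of $e$. Part (b) of the preceding proof says that $\mathcal S\neq0$.

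A prime of $\T^\omega$ contains some $K_{k,i(k)}$ for every $k$. By part (a), $\mathcal S$ vanishes on the corresponding stalk. Hence every map out of an object of $\mathcal S$ is geometrically phantom. Such a map is zero if its target is geometrically pure-injective \cite[Section 3]{GMSVZ26}.
\end{proof}

\section{Equivariant spectra for profinite groups}

For a profinite group $G$, the category $\Sp_G$ is the colimit, along inflation, of the categories $\Sp_{G/U}$ for $U$ open and normal; see \cite{BBB24}. The aim of this section is the following result.

\begin{theorem}\label{thm-equivariant}
Suppose that $G$ admits a continuous surjection onto $\Z_p^{\N}$, and let $n\geq1$. Then neither $\Sp_G\otimes\Sp_{K(n)}$ nor $\Sp_G$ is spatial.
\end{theorem}

\begin{example}
The hypothesis holds for the absolute Galois group of $\mathbb C(t)$ at every prime, by Kummer theory. It holds for that of $\F_p((t))$ by local class field theory, since $1+t\F_p[[t]]\cong\Z_p^{\N}$.
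\end{example}

We first pass to modules over a ring spectrum in which Euler classes have all $p$-power roots. The idempotents we need then compare the sizes of two Euler classes.

\subsection{Reduction to modules over a ring spectrum}

\begin{notation}
Choose disjoint sets $I_k$ of cardinality $p^k$, for $k\geq1$, and put $J=\{0\}\sqcup\coprod_kI_k$. Let $G_0=\Z_p^J$ and
\[
\C=\colim_U\Fun(B(G_0/U),\Sp_{K(n)}),
\]
where $U$ runs through the open subgroups of $G_0$.
\end{notation}

\begin{lemma}\label{lem-closed-piece}
The category $\C$ is a closed piece of $\Sp_G\otimes\Sp_{K(n)}$.
\end{lemma}

\begin{proof}
Write $G_0=G/N$. Inflation identifies $\Sp_{G/N}$ with the finite localization of $\Sp_G$ away from the orbits $G/H$, for $H$ open and not containing $N$. For finite groups this is \cite[II.9]{LMS86}, and the general case follows by passing to the colimit. So we may assume $G=G_0$.

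For a finite group $\Pi$, the category $\Fun(B\Pi,\Sp_{K(n)})$ is the open piece of $\Sp_\Pi\otimes\Sp_{K(n)}$ defined by $E\Pi_+$. On $H$-fixed points, the composite $E\Pi_+\to\one\to F(E\Pi_+,\one)$ is the $K(n)$-local norm map for $H$. This is an equivalence by \cite{HSa96}. Thus $E\Pi_+$ is a direct summand of $\one$, and the open piece is also closed. These pieces are compatible with inflation, so we conclude by Recollection~\ref{rec-pieces}.
\end{proof}

\begin{recollection}\label{rec-E}
Put $q=p^n$ and $\kappa=\F_q$. Let $E$ be the Morava $E$-theory of the Honda formal group law of height $n$ over $\kappa$. Write $\nn\subset\pi_0E$ for the maximal ideal and $\GG$ for the extended Morava stabilizer group. Let $K=E/\nn$. It is a finite $E$-module, and we choose an associative $E$-algebra structure on it \cite{Ang08}. On $E$-modules, $K\otimes_E-$ inverts exactly the $K(n)$-equivalences. We use the following facts.
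\begin{enumerate}
\item[(1)] The algebra $E$ is descendable in $\Sp_{K(n)}$, and module categories satisfy descent along descendable algebras \cite[Propositions 10.10 and 3.22]{Mat16}.
\item[(2)] There is an isomorphism $\pi_*L_{K(n)}(E\otimes E)\cong C(\GG,\pi_*E)$. Evaluation at $\gamma$ is induced by $(\mathrm{id},\gamma)\colon E\otimes E\to E$; see \cite{Hov04}.
\item[(3)] For a finite $p$-group $\Pi$, the natural functor
\[
\Mod_{E^{B\Pi}}(\Sp_{K(n)})\to\Fun(B\Pi,\Mod_E(\Sp_{K(n)}))
\]
is an equivalence \cite[Section 5.4]{HL13}.
\end{enumerate}
\end{recollection}

By (3), we have $\Mod_E(\C)\simeq\Mod_R(\Sp_{K(n)})$, where
\[
R=L_{K(n)}\colim_UE^{B(G_0/U)}.
\]
The group $\GG$ acts on $R$ through its action on $E$.

\begin{lemma}\label{lem-descent}
Base change identifies $\Sm(\C)$ with the subframe of $\GG$-invariant elements of $\Sm(\Mod_R(\Sp_{K(n)}))$.
\end{lemma}

\begin{proof}
By (1), and since $\Sm$ preserves limits, $\Sm(\C)$ is the equalizer of the two maps from $\Sm(\Mod_E(\C))$ to $\Sm(\Mod_{E\otimes E}(\C))$. It therefore suffices to show that the base changes along the maps $(\mathrm{id},\gamma)$ are jointly conservative.

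Let $Y$ be an $E\otimes E$-module in $\C$, viewed as an $R$-module through the first factor. By (2), $\pi_*(K\otimes_EY)$ is a module over the ring of locally constant functions $\GG\to\F_p$. Base change along $(\mathrm{id},\gamma)$ replaces this module by its stalk at $\gamma$. If all these stalks vanish, then so does the module, and $Y\simeq0$.
\end{proof}

\subsection{Idempotents from perfect rings}

Choose a coordinate $z$ on the formal group of $E$ with $[p](z)\equiv z^q$ modulo $\nn$. The ring $E^0(B\Z/p^m)=\pi_0E[[z]]/[p^m](z)$ is finite free over $\pi_0E$, and inflation to $\Z/p^{m+1}$ sends $z$ to $[p](z)$. By the K\"unneth formula, $R$ is even, $\pi_0R$ is the $\nn$-adic completion of a flat $\pi_0E$-algebra, and
\[
\pi_0(K\otimes_ER)=\pi_0R/\nn=\kappa[x_j^{1/p^\infty}: j\in J]/(x_j: j\in J).
\]
Here $x_j^{1/q^m}$ is the Euler class of the standard character of order $p^m$ of the $j$-th factor of $G_0$.

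\begin{notation}
Let $B$ be the perfection of the union of the rings $\kappa[[x_j: j\in J']]$, for $J'\subset J$ finite. It surjects onto $\pi_0R/\nn$. An element $\gamma\in\GG$ acts on $E^0(\mathbb{CP}^\infty)/\nn=\kappa[[z]]$ through an automorphism of $\kappa$ and an invertible substitution $z\mapsto g(z)$. Let $\gamma$ act on $B$ by the same automorphism of $\kappa$ and by $x_j\mapsto g(x_j)$. Since $g$ has coefficients in $\F_q$, it sends $x_j^{1/q^m}$ to $g(x_j^{1/q^m})$. So $B\to\pi_0R/\nn$ is equivariant. Note that $\gamma$ multiplies each $x_j$ by a unit of $B$.
\end{notation}

\begin{recollection}\label{rec-witt}
A perfect $\F_p$-algebra $B'$ has a ring of spherical Witt vectors $\SW(B')$. This is a connective $p$-complete commutative ring spectrum with $\F_p\otimes\SW(B')\simeq B'$. Maps from $\SW(B')$ to a $p$-complete commutative ring spectrum $R'$ correspond to ring maps $B'\to\pi_0R'/p$; see \cite[Example 5.2.7]{Lur18}. A derived tensor product of perfect rings over a perfect ring is discrete and perfect \cite[Lemma 3.16]{BhS17}. Hence $\SW$ takes pushouts to $p$-completed pushouts.
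\end{recollection}

Since $\pi_0R/p$ is $\nn$-adically complete, a map from a perfect ring to $\pi_0R/\nn$ lifts uniquely to $\pi_0R/p$. We obtain a map $\SW(B)\to R$, which by uniqueness commutes with each $\gamma\in\GG$ up to homotopy. For a perfect $B$-algebra $B'$, put
\[
F(B')=L_{K(n)}\big(R\otimes_{\SW(B)}\SW(B')\big).
\]
If $B'\otimes_BB'\to B'$ is bijective, then $F(B')$ is an idempotent algebra in $\Mod_R(\Sp_{K(n)})$. It is $\GG$-invariant if each $\gamma$ extends to an automorphism of $B'$.

\begin{construction}
Let $\mm=(x_0^{1/p^\infty})\subset B$ and $B_0=B/\mm$. For $i\in I_k$, define a perfect subring of $B[x_i^{-1}]$ by
\[
B_i=B+\mm\cdot B\big[(x_0^{1/p^k}/x_i)^{1/p^\infty}\big].
\]
Observe that
\begin{equation}\label{eq-divides}
x_0^{2/p^k}\in x_iB_i\qquad\text{for } i\in I_k .
\end{equation}
\end{construction}

\begin{lemma}\label{lem-idempotent}
For each $j\in J$, the algebra $F(B_j)$ is idempotent and $\GG$-invariant.
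\end{lemma}

\begin{proof}
Each $\gamma$ extends to $B_j$, because it multiplies the variables by units. The ring $B_0$ is a quotient of $B$, so $B_0\otimes_BB_0=B_0$.

Let $i\in I_k$. The ring $B_i\otimes_BB_i$ is perfect, hence reduced. It is thus enough to show that a map from $B_i$ to a field is determined by its restriction to $B$. If the map kills $x_0$, then it kills the second term in the definition of $B_i$, because $\mm=\mm^2$. Otherwise it inverts $x_i$ by \eqref{eq-divides}, and $B_i[x_i^{-1}]=B[x_i^{-1}]$.
\end{proof}

We shall apply Lemma~\ref{lem-criterion} to
\begin{equation}\label{eq-data}
e=\fib(R\to F(B_0))\qquad\text{and}\qquad f_{k,i}=F(B_i)\quad(i\in I_k).
\end{equation}

\subsection{A monomial model}

\begin{notation}
Let $M=\Z[1/p]_{\geq0}$, and consider the commutative monoids
\[
M_k=M^2\cup\{(a,b)\in\Z[1/p]^2\mid b<0,\ a>-b/p^k\}.
\]
We write $x^ay^b$ for the monomial corresponding to $(a,b)$. Let $O=\Sph[M]$, with monomials $x^a$. The cofibre $O/x$ is a commutative $O$-algebra, since it is the suspension spectrum of a pointed commutative monoid.
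\end{notation}

\begin{remark}\label{rem-monomial}
The $p$-completion of the spherical monoid algebra of a uniquely $p$-divisible commutative monoid $L$ is $\SW(\F_p[L])$. So the variables $x_j$ give a map $\Sph[M^{\oplus J}]\to\SW(B)\to R$. We have
\[
B_0=B\otimes_{\F_p[M]}\F_p\qquad\text{and}\qquad B_i=B\otimes_{\F_p[M^2]}\F_p[M_k]\quad(i\in I_k),
\]
where $x\mapsto x_0$ and $y\mapsto x_i$. For the second identity, the right side surjects onto $B_i$, and it embeds in $B[x_i^{-1}]$ because $B$ is flat over $\F_p[M^2]$.

It follows that $f_{k,i}$ is the $K(n)$-local base change of $\Sph[M_k]$ along $\Sph[M^2]\to R$. Likewise $e$ is the base change of $\colim_mx^{1/p^m}O$. In other words, $e$ is a sequential colimit of copies of $R$ along positive fractional powers of $x_0$.
\end{remark}

The next lemma is the counterpart of Lemma~\ref{lem-split}. By \eqref{eq-divides}, a very small power of $x_0$ vanishes on each of the $p^k$ closed pieces indexed by $I_k$. The lemma will show that no new power of $x_0$ vanishes on their union.

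\begin{lemma}\label{lem-retraction}
Let $Q=\Sph[M^2]/y$, let $Q_k$ be the fibre of $Q\to\Sph[M_k]/y$, and set
\[
N_k=\cofib\big(Q_k^{\otimes p^k}\to Q^{\otimes p^k}\big),
\]
with tensor powers taken over $O$. There is an $O$-linear map $N_k\to O/x$ which sends the class of $1$ to $1$.
\end{lemma}

\begin{proof}
Put $\delta=1/p^k$. Define maps of pointed $M$-sets $\rho,\sigma\colon(M_k)_+\to M_+$ by
\[
\rho(a,0)=a,\qquad\sigma(a,-1)=a-\delta,
\]
sending all other elements to the base point. The second formula makes sense because $(a,-1)\in M_k$ forces $a>\delta$. We have the strict identity $\rho\circ y=x^\delta\circ\sigma$, and $\sigma$ is trivial on $M^2$.

Passing to suspension spectra and cofibres gives an $O$-linear map $\Sph[M_k]/y\to O/x^\delta$. Its restriction to $Q$ is the composite
\[
Q\xrightarrow{\ \bar\rho\ }O\longrightarrow O/x^\delta,
\]
where $\bar\rho$ is induced by $\rho$. Hence the composite $Q_k\to Q\to O$ factors through multiplication by $x^\delta$. Its $p^k$-th tensor power therefore factors through multiplication by $x$. So the composite of $\bar\rho^{\otimes p^k}$ with $O\to O/x$ extends over $N_k$.
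\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-equivariant}]
By Example~\ref{ex-chromatic} and Lemma~\ref{lem-closed-piece}, it suffices to show that $\C$ is not spatial. By Lemmas~\ref{lem-descent} and~\ref{lem-idempotent}, it is enough to verify the hypotheses of Lemma~\ref{lem-criterion} for the idempotents \eqref{eq-data} in $\Mod_R(\Sp_{K(n)})$.

(a) Choose elements $i(k)\in I_k$ and let $F=\bigotimes_kf_{k,i(k)}$. The ring map $B\to\pi_0(K\otimes_EF)$ kills every $x_j$, and it extends to each $B_{i(k)}$. By \eqref{eq-divides}, it kills $x_0^{2/p^k}$ for all $k$, and hence all of $\mm$. By Remark~\ref{rem-monomial}, $K\otimes_E(e\otimes F)$ is then a sequential colimit along maps which are zero on homotopy groups. So $e\otimes F\simeq0$.

(b) Suppose that $e\otimes h\simeq0$. Then $h$ is an $F(B_0)$-algebra, so $x_0^{1/p}$ vanishes in $\pi_0(K\otimes_Eh)$. It must then vanish in $\pi_0(K\otimes_E(h_1\otimes\dots\otimes h_m))$ for some $m$. We show that this is impossible.

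Let $J'=\{0\}\sqcup I_1\sqcup\dots\sqcup I_m$ and $P=\Sph[M^{J'}]$. Define a $P$-module $h'$ by the same formula as $h_1\otimes\dots\otimes h_m$, with $P\otimes_{\Sph[M^2]}\Sph[M_k]$ in place of $f_{k,i}$. By Remark~\ref{rem-monomial},
\[
K\otimes_E(h_1\otimes\dots\otimes h_m)\simeq(K\otimes_ER)\otimes_Ph'.
\]
Let $R'$ and $R_j$ be the analogues of $R$ for the group $\Z_p^{J'}$ and for its $j$-th factor. Restriction gives a map of $E\otimes P$-algebras $R\to R'$. So it suffices to prove that $x_0^{1/p}\cdot1$ is non-zero in $\pi_0((K\otimes_ER')\otimes_Ph')$.

Put $\bar P=\bigotimes_{j\in J'}\Sph[M]/x_j$. Since $x_j$ vanishes in $\pi_0(K\otimes_ER_j)$, the unit extends to an $\Sph[M]$-linear map $\Sph[M]/x_j\to K\otimes_ER_j$. Tensoring these maps together with one more copy of $K$, and multiplying in $K$, we get a map
\[
K\otimes\bar P\longrightarrow K\otimes_ER'
\]
which is $P$-linear, left $K$-linear, and sends $1$ to $1$. The homotopy groups of both sides are the cyclic module $\pi_*K[M^{J'}]/(x_j: j\in J')$, so this map is an equivalence.

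It remains to show that $x_0^{1/p}\cdot1$ is non-zero in $\pi_0(K\otimes(\bar P\otimes_Ph'))$. Let $O$ act through $x\mapsto x_0$. Since the sets $I_k$ are disjoint, we have
\[
\bar P\otimes_Ph'\simeq O/x\otimes_ON_1\otimes_O\dots\otimes_ON_m .
\]
Lemma~\ref{lem-retraction} and the multiplication of $O/x$ give an $O$-linear map from this module to $O/x$ which sends $1$ to $1$. As $x^{1/p}$ is non-zero in $\pi_0(K\otimes O/x)=\kappa[x^{1/p^\infty}]/(x)$, the proof is complete.
\end{proof}

\section{Sheaves of spectra on the Hilbert cube}\label{sec-cube}

In our last example, an infinite-dimensional space takes the place of the Zariski opens of Construction~\ref{con-H}. Sheaves are not assumed to be hypercomplete.

\begin{recollection}
Let $X$ be a compact Hausdorff space. Extension by zero defines a frame map from the open subsets of $X$ to $\Sm(\Shv(X;\Sp))$. The closed piece complementary to an open subset $U$ is $\Shv(X\setminus U;\Sp)$. Global sections on $X$ commute with filtered colimits. The global sections of the constant sheaf $KU$ compute the usual $K$-theory of $X$, which takes inverse limits of compact Hausdorff spaces to colimits. See \cite[Sections 7.1 and 7.3]{Lur09}.
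\end{recollection}

\begin{construction}
Let $\chi_k\colon\Z_p\to\mathbb C^\times$ be the standard character of order $p^k$. Let $\Z_p$ act through $\chi_k$ on the unit sphere $S^{2p^k-1}\subset\mathbb C^{p^k}$, and set
\[
Y=\prod_{k\geq1}S^{2p^k-1},\qquad X=Y/\Z_p .
\]
Then $X$ is compact and metrizable, and $X_m=Y/p^m\Z_p\to X$ is a principal $\Z/p^m$-bundle. Let $D_m\in\Shv(X;\Sp)$ be the pushforward of the unit along this covering, and let $D=\colim_mD_m$. Write $\tau$ for the action of $1\in\Z_p$ on $D$. The unit of $D$ lifts canonically to $F=\fib(\tau-1\colon D\to D)$. We put
\[
e=\fib(\one\to F)\otimes\fib(\Sph\to\Sph[1/p]).
\]
\end{construction}

\begin{theorem}\label{thm-cube}
The map $e\to\one$ is a non-zero left idempotent of $\Shv(X;\Sp)$, and all stalks of $e$ vanish. Neither $\Shv(X;\Sp)$ nor $\Shv([0,1]^{\N};\Sp)$ is spatial.
\end{theorem}

\begin{proof}
Write $C(\Z_p,\Sph)=\colim_m\Sph^{\Z/p^m}$. Since the coverings are principal, there is an equivalence $D\otimes D\simeq C(\Z_p,\Sph)\otimes D$ under which $\tau\otimes1$ acts by translation. On $C(\Z_p,\F_p)$ the operator $\tau-1$ is surjective, and its kernel consists of the constants. So $\Sph$ maps to the fibre of $\tau-1$ on $C(\Z_p,\Sph)$ by a mod $p$ equivalence. Hence $D\to F\otimes D$ is a mod $p$ equivalence, and $e\otimes D\simeq0$. It follows that $e\otimes F\simeq0$, so $e$ is a left idempotent. Each stalk of $D$ is equivalent to $C(\Z_p,\Sph)$, which has $\Sph$ as a summand. Thus the stalks of $e$ vanish.

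Suppose that $e\simeq0$. Then $\one\to F$ is a mod $p$ equivalence. Tensoring with $KU/p$ and taking global sections gives a long exact sequence of $K^0(X)$-modules
\[
\cdots\to W^{*-1}\to K^*(X;\Z/p)\to W^*\to W^*\to\cdots,\qquad W^*=\colim_mK^*(X_m;\Z/p).
\]
Let $\lambda\in K^0(X)$ be the class of the line bundle associated with $\chi_2$. This bundle is trivial on $X_2$, so $\lambda-1$ annihilates $W^*$. Therefore $(\lambda-1)^2$ annihilates $K^*(X;\Z/p)$.

On the other hand, $X$ is the inverse limit of the spaces $Y_m/\Pi_m$, where $\Pi_m=\Z/p^m$ acts freely on $Y_m=\prod_{k\leq m}S^{2p^k-1}$. The $\Pi_m$-space $Y_m$ is an iterated sphere bundle over a point. Its $K$-theoretic Euler classes $(1-\chi_k)^{p^k}$ are divisible by $p$ in the representation ring $R(\Pi_m)$, so they act as zero on mod $p$ equivariant $K$-theory. By the Gysin sequences, the map
\[
R(\Pi_m)/p=\F_p[\chi_m]/(\chi_m-1)^{p^m}\longrightarrow K^0(Y_m/\Pi_m;\Z/p)
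\]
is injective. For $m\geq2$, the element $(\chi_2-1)^2=(\chi_m-1)^{2p^{m-2}}$ of the source is non-zero. Passing to the colimit, $(\lambda-1)^2$ is non-zero in $K^0(X;\Z/p)$. This contradiction shows that $e\not\simeq0$.

Now let $\xi$ be a point of $\Sm(\Shv(X;\Sp))$. Its restriction to the open subsets of $X$ is given by some $x\in X$, so $\xi(X\setminus\{x\})=0$. Since the stalk of $e$ at $x$ vanishes, we have $e\leq X\setminus\{x\}$, and hence $\xi(e)=0$. So no point separates $e$ from $0$, and $\Shv(X;\Sp)$ is not spatial. Finally, $X$ embeds as a closed subset of $[0,1]^{\N}$, so $\Shv(X;\Sp)$ is a closed piece of $\Shv([0,1]^{\N};\Sp)$.
\end{proof}

\end{document}
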